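\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Conditional negative association of scores in random tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study tournaments made of independent matches with arbitrary winning probabilities or, equivalently, non-identical balls thrown into urns. We prove that the scores stay negatively associated when each of them is conditioned to lie in an interval, and more generally under any log-concave reweighting of the individual scores. This answers a question of Kahn and Neiman, who had treated identically distributed balls. The method also shows that every truncation of a strongly Rayleigh measure is conditionally negatively associated. Finally, we show that conditional negative correlation can fail when the constraints on the scores are replaced by independence constraints in a graph. This disproves a conjecture of Farr.
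\end{abstract}

\noindent{\small{\bf Keywords and phrases:} negative association, competing urns, paired comparison, strongly Rayleigh measure, random colouring.}

\section{Introduction and Results}

A finite set $E$ of matches is played among $N$ players, labelled by $[N]=\{1,\dots,N\}$. Each match $e$ has a single winner $W_e$. The winners are independent, and the score of a player counts his victories:
\[
\P(W_e=i)=p_{e,i},\qquad S_i=\sum_{e\in E}\Ind{W_e=i}\enspace.
\]
Nothing is assumed about the probabilities $p_{e,i}$. A round-robin tournament in the Bradley--Terry model \cite{BT} has one match $e=\{i,j\}$ for each pair of players, with $p_{e,i}=V_i/(V_i+V_j)$. If matches are called balls and players are called urns, we get the model of \emph{competing urns} with non-identical balls.

A point won by one player is lost to all the others, so the scores should be negatively dependent. A random vector $X$ is \emph{negatively associated} (NA) if
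\[
\Cov\big(f(X),g(X)\big)\le 0
\]
whenever $f$ and $g$ are non-decreasing and depend on disjoint sets of coordinates. It is \emph{conditionally negatively associated} (CNA) if it remains NA given the values of any set of its coordinates. It is classical that $S=(S_1,\dots,S_N)$ is NA \cite{JP,DR}; see \cite{MR} for other tournaments and \cite{Pem} for the general theory. The classical proof relies on the independence of the matches, which is lost under conditioning. Suppose that we learn that some players have reached a qualifying score and that some others have not. Are the scores still negatively associated? The following works are the closest to this question.

\begin{itemize}
\item To count the potential winners of a Bradley--Terry tournament, Chetrite, Diel and Lerasle \cite{CDL} compare the best score with the best of independent copies of the scores:
\begin{equation}\label{eq:decoupling}
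\P\Big(\max_i S_i\le a\Big)\le\prod_i\P(S_i\le a)\enspace.
\end{equation}
Inequalities of this type go back to Huber \cite{Hub}. The proof in \cite{CDL} modifies the tournament one match at a time and follows the single point that this match awards. Our coupling also proceeds match by match.

\item Dubhashi and Ranjan \cite{DR} prove negative regression for $S$: raising the values at which some scores are fixed makes the others stochastically smaller. The theory of stable polynomials of Borcea, Br\"and\'en and Liggett \cite{BBL} gives negative association when scores are fixed exactly or confined to two consecutive values. It does not cover longer intervals, see Remark~\ref{rem:stable}.

\item Kahn and Neiman \cite{KN} consider the indicators $\Ind{S_i\ge t_i}$, for arbitrary thresholds $t_i$. They establish pairwise correlation inequalities for general $p_{e,i}$, and they prove that the indicators are CNA when the $W_e$ are \emph{identically distributed}. They ask whether this assumption can be removed. It excludes every round-robin tournament with at least three players. To our knowledge the question has remained open, even when all the thresholds are equal to $1$.
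\end{itemize}

In all that follows, a function $w:\Z\to[0,\infty)$ is called \emph{log-concave} if its support is an interval and $w(k)^2\ge w(k-1)w(k+1)$ for all $k$. Given log-concave functions $w_1,\dots,w_N$, we define
\[
\P^w(\,\cdot\,)=\frac{\E\big[\Ind{\,\cdot\,}\prod_i w_i(S_i)\big]}{\E\big[\prod_i w_i(S_i)\big]}\enspace,
\]
and we always assume that the denominator is positive. When the $w_i$ are indicators of intervals, $\P^w$ is the law of the tournament given that each score lies in its interval. We write $\delta_1,\dots,\delta_N$ for the canonical basis of $\Z^N$.

\begin{theorem}\label{thm:main}
Let the probabilities $p_{e,i}$ be arbitrary and let $w_1,\dots,w_N$ be log-concave.
\begin{enumerate}
\item[(i)] Under $\P^w$, the possible values of each $S_i$ form an interval. If $k$ and $k+1$ are two of them, one can couple a score vector $S$ drawn from $\P^w(\,\cdot\mid S_i=k+1)$ and a score vector $S'$ drawn from $\P^w(\,\cdot\mid S_i=k)$ so that $S'=S-\delta_i+\delta_J$ for a random player $J\ne i$.
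\item[(ii)] Under $\P^w$, the vector $(S_1,\dots,S_N)$ is negatively associated.
\end{enumerate}
\end{theorem}

The question of Kahn and Neiman therefore has a positive answer.

\begin{corollary}\label{cor:KN}
For arbitrary $p_{e,i}$ and non-decreasing functions $\varphi_1,\dots,\varphi_N$, the vector $(\varphi_1(S_1),\dots,\varphi_N(S_N))$ is CNA. In particular $(\Ind{S_i\ge t_i})_{i\in[N]}$ is CNA.

Moreover, let $K\subset[N]$ and condition each $S_i$, $i\in K$, to lie in an interval. Then the variables $S_i$ for $i\in K$, together with the variables $\Ind{W_e=j}$ for $e\in E$ and $j\notin K$, are NA.
\end{corollary}

\begin{remark}
Part (ii) implies that \eqref{eq:decoupling} holds with $\P^w$ in place of $\P$. Part (i) is an integer-valued form of the stochastic covering property of \cite{PP}.

Log-concavity cannot be dropped. Suppose that player $3$ wins $k$ matches for sure and also plays one fair match against each of the players $1$ and $2$. If $w_1=w_2=1$, the covariance of $S_1$ and $S_2$ under $\P^w$ has the sign of $w_3(k)w_3(k+2)-w_3(k+1)^2$.

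The restriction $j\notin K$ in the corollary is also needed. If players $1$ and $2$ meet twice and we condition on $S_1=1$, then player $1$ wins the first match exactly when player $2$ wins the second.
\end{remark}

Part of the proof uses only that the total number of points is fixed, and it applies beyond tournaments. A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. A probability measure $\mu$ on $\{0,1\}^N$ is \emph{strongly Rayleigh} if $\sum_x\mu(x)\prod_iz_i^{x_i}$ is stable. Examples include product measures, determinantal measures with Hermitian kernel and uniform spanning trees \cite{BBL}. Write $|x|=\sum_ix_i$. Pemantle \cite{Pem} considers two operations on negatively dependent measures: \emph{truncation}, which conditions $|x|$ to lie in an interval, and \emph{rank rescaling}, which multiplies $\mu(x)$ by a log-concave function of $|x|$. Truncations to one or two consecutive values preserve the strong Rayleigh property, and hence give CNA measures \cite{BBL}. The next result covers all truncations and rank rescalings.

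\begin{theorem}\label{thm:SR}
Let $\mu$ be strongly Rayleigh and let $w$ be log-concave, with $\sum_x\mu(x)w(|x|)>0$. The probability measure $\mu^w$ proportional to $\mu(x)w(|x|)$ is CNA. In particular, every truncation $\mu(\,\cdot\mid k\le|x|\le l)$ is CNA.
\end{theorem}

\begin{remark}\label{rem:stable}
The measures in Theorems~\ref{thm:main} and~\ref{thm:SR} need not have stable generating polynomials. Let player $4$ play one fair match against each of the players $1,2,3$, and condition on $S_4\le2$. The law of $(S_1,S_2,S_3)$ is a truncated product measure. Its generating polynomial is proportional to $(1+z_1)(1+z_2)(1+z_3)-1$, which vanishes at $z_1=z_2=z_3=e^{2\pi\mathrm{i}/3}-1$.
\end{remark}

The constraint $S_i\le t_i$ says that the set of matches won by $i$ belongs to a particular decreasing family of subsets of $E$. One may ask whether other families behave in the same way. Let $G$ be a graph with vertex set $E$, and think of $W_e$ as the colour of the vertex $e$. For $I\subset[N]$, let $H_I$ be the event that $\{e:W_e=i\}$ is an independent set of $G$ for every $i\in I$. A conjecture of Farr, in the form discussed in \cite{KN}, states that
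\begin{equation}\label{eq:Farr}
\P(H_I\cap H_J\mid H_K)\le\P(H_I\mid H_K)\,\P(H_J\mid H_K)
\end{equation}
for disjoint sets $I,J,K$, when every vertex receives each colour of $I\cup J\cup K$ with the same probability $p$. McDiarmid \cite{McD} proved the case $K=\emptyset$. Kahn and Neiman refuted a stronger conjecture of Welsh, in which independent sets are replaced by an arbitrary decreasing family, and left the case of graphs open. Our last result shows that it fails too, by an unbounded factor.

\begin{theorem}\label{thm:Farr}
Let $N$ be a large enough integer, let the $W_e$ be uniform on $[N]$, and let $K=\{1,2,3\}$. For every $L>0$ there is a finite graph $G$ such that
\[
\P(H_{\{4\}}\cap H_{\{5\}}\mid H_K)>L\;\P(H_{\{4\}}\mid H_K)\,\P(H_{\{5\}}\mid H_K)\enspace.
\]
\end{theorem}

\begin{remark}
Our graphs require conditioning on three colours. We do not decide whether \eqref{eq:Farr} holds when $I$ and $J$ are singletons and $K$ has one or two elements.
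\end{remark}

Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:KN}. Theorem~\ref{thm:SR} is proved in Section~\ref{sec:SR} and Theorem~\ref{thm:Farr} in Section~\ref{sec:Farr}. The standard facts that we use are collected in the appendix.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The proof has two steps. We first give one player a bonus point and compare the tournaments with and without the bonus, one match at a time. The extra point may pass from player to player, but the two tournaments never differ by more than this point. This gives part (i), and therefore the negative correlation of any two scores. We then pass from pairs of scores to arbitrary monotone functions.

The second step needs a vector with constant sum, which the indicators $\Ind{S_i\ge t_i}$ do not provide. For this reason we keep all the scores, including those of the conditioned players, and argue by cutting their ranges in two.

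\subsection{Construction of the coupling}

As in \cite{CDL}, we treat the matches one by one. They are dependent under $\P^w$, so the order matters. We choose it by the rule of the recursive coupling that Chen and Gu \cite{CG} introduced to bound mixing times for $b$-matchings. The next lemma adapts their coupling to tournaments.

In this subsection the $p_{e,i}$ are arbitrary non-negative numbers, and each player $i$ has a head start $b_i\in\N$. An outcome $\omega\in[N]^E$ has weight
\[
\prod_{e\in E}p_{e,\omega_e}\prod_{i=1}^Nw_i\big(b_i+S_i(\omega)\big)\enspace.
\]
We say that $b$ is \emph{feasible} if some outcome has positive weight. We then denote by $\mu_b$ the probability measure proportional to the weights. We call $b+S(\omega)$ the vector of \emph{totals}.

\begin{lemma}\label{lem:coupling}
Suppose that $b$ and $b+\delta_s$ are feasible. There is a coupling $(\omega,\omega')$ of $\mu_b$ and $\mu_{b+\delta_s}$ such that, for some random player $J$,
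\[
b+\delta_s+S(\omega')=b+S(\omega)+\delta_J\enspace.
\]
\end{lemma}

\begin{proof}
We prove the statement for all $E,p,b,s$, by induction on the number of pairs $(e,i)$ such that $p_{e,i}>0$. Write $\mu=\mu_b$ and $\mu'=\mu_{b+\delta_s}$. If $p_{e,s}=0$ for all $e$, then $S_s=0$ under both measures, so $\mu=\mu'$. We take $\omega'=\omega$ and $J=s$.

Suppose now that $p_{e,s}>0$ for some $e$. Put $u(k)=w_s(b_s+k)$, and let $c(k)$ be the total weight of the outcomes with $S_s=k$, computed without the factor $w_s$. The law of $S_s$ is proportional to $c(k)u(k)$ under $\mu$, and to $c(k)u(k+1)$ under $\mu'$. Hence $\E_\mu[S_s]-\E_{\mu'}[S_s]$ is a positive multiple of
\[
\sum_{k<l}(l-k)\,c(k)c(l)\,\big(u(k+1)u(l)-u(k)u(l+1)\big)\enspace,
\]
which is non-negative by Lemma~\ref{lem:LC}. So there is a match $e$ with $p_{e,s}>0$ such that
\[
q:=\mu(\omega_e=s)\ \ge\ q':=\mu'(\omega'_e=s)\enspace.
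\]
We choose at random one of the following three cases.
\begin{enumerate}
\item With probability $q'$, set $\omega_e=\omega'_e=s$. The conditional laws of the other matches are the measures $\mu_{b+\delta_s}$ and $\mu_{b+2\delta_s}$ of the tournament without $e$.
\item With probability $1-q$, decide that $\omega_e\ne s$ and $\omega'_e\ne s$. The conditional laws are the measures $\mu_b$ and $\mu_{b+\delta_s}$ of the tournament in which $p_{e,s}$ is replaced by $0$.
\item With probability $q-q'$, set $\omega_e=s$ and draw $t=\omega'_e$ from $\mu'(\,\cdot\mid\omega'_e\ne s)$. The conditional laws of the other matches are the measures $\mu_{b+\delta_s}$ and $\mu_{b+\delta_s+\delta_t}$ of the tournament without $e$.
\end{enumerate}
Whenever a case has positive probability, both conditional laws are well defined. They belong to the same tournament, which has fewer pairs with $p_{e,i}>0$, and the second head start exceeds the first by one basis vector. We couple them by the induction hypothesis.

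The event $\{\omega_e=s\}$ receives probability $q$ and $\{\omega'_e=s\}$ receives probability $q'$, so $\omega$ has law $\mu$ and $\omega'$ has law $\mu'$. Recording the result of $e$ as a head start does not change the totals. Thus the totals of $\omega'$ exceed those of $\omega$ by one basis vector.
\end{proof}

We also need to know that the range of a score has no gaps.

\begin{lemma}\label{lem:interval}
Under $\P^w$, the possible values of $S_i$ form an interval.
\end{lemma}

\begin{proof}
Let $\omega,\omega'$ have positive probability, with $S_i(\omega)<S_i(\omega')$. Draw an arc from $\omega_e$ to $\omega'_e$ for each match $e$ on which they differ. At a player $j$, the in-degree minus the out-degree is $S_j(\omega')-S_j(\omega)$.

Let $U$ be the set of players from which $i$ can be reached, including $i$. No arc enters $U$ from outside, so the sum of these differences over $U$ is at most $0$. Hence there is a simple directed path to $i$ from a player $j$ with $S_j(\omega')<S_j(\omega)$. Replace $\omega_e$ by $\omega'_e$ for the matches of this path. The new score vector is $S(\omega)+\delta_i-\delta_j$. Each of its coordinates lies between those of $S(\omega)$ and $S(\omega')$, and the supports of the weights are intervals. So the new outcome has positive probability, and $S_i(\omega)+1$ is a possible value.
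\end{proof}

\subsection{From pairs of scores to negative association}

A \emph{threshold event} on the coordinate $i$ is a subset of $\Z^N$ of the form $\{x_i\ge k\}$. The following lemma extends to integer coordinates the induction of Feder and Mihail \cite{FM} for balanced matroids.

\begin{lemma}\label{lem:FM}
Let $\Ccal$ be a family of finitely supported probability measures on $\Z^N$. Assume that, for every $\nu\in\Ccal$:
\begin{enumerate}
\item[(a)] the sum $\sum_ix_i$ is $\nu$-almost surely constant;
\item[(b)] for every threshold event $\Lambda$ with $0<\nu(\Lambda)<1$, the measures $\nu(\,\cdot\mid\Lambda)$ and $\nu(\,\cdot\mid\Lambda^c)$ belong to $\Ccal$;
\item[(c)] $\nu(\Lambda\cap\Lambda')\le\nu(\Lambda)\nu(\Lambda')$ for threshold events $\Lambda,\Lambda'$ on distinct coordinates.
\end{enumerate}
Then every measure of $\Ccal$ is NA.
\end{lemma}

\begin{proof}
Call an event \emph{proper} if its probability is neither $0$ nor $1$. Under a finitely supported measure, $x_i$ is almost surely a constant plus the sum of the indicators of the proper threshold events on $i$. This gives the following observation, for any function $f$ and any $I\subset[N]$.
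\begin{itemize}
\item[$(\ast)$] If $\Cov(f,\sum_{i\in I}x_i)\ge0$ and $(x_i)_{i\in I}$ is not almost surely constant, then some proper threshold event $\Lambda$ on a coordinate of $I$ satisfies $\Cov(f,\Ind{\Lambda})\ge0$.
\end{itemize}

\emph{One coordinate against a function.} We claim that, if $\nu\in\Ccal$ and $g$ is non-decreasing and does not depend on $x_a$, then
\begin{equation}\label{eq:regression}
k\mapsto\E_\nu[g\mid x_a=k]\quad\text{is non-increasing on the support of }x_a\enspace.
\end{equation}
We use induction on the size of the support of $\nu$. It is enough to compare two consecutive points $k<l$ of the support of $x_a$. By (b), we may assume that $x_a$ takes only these two values. Let $\nu_0=\nu(\,\cdot\mid x_a=k)$ and $\nu_1=\nu(\,\cdot\mid x_a=l)$. By (c),
\begin{equation}\label{eq:pair}
\nu_1(\Lambda)\le\nu_0(\Lambda)\quad\text{for every threshold event $\Lambda$ on a coordinate }j\ne a\enspace.
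\end{equation}
If $\nu_1$ is a point mass at $y$, then \eqref{eq:pair} shows that $\nu_0$-almost surely $x_j\ge y_j$ for all $j\ne a$. Hence $\E_{\nu_1}[g]\le\E_{\nu_0}[g]$.

Otherwise we apply $(\ast)$ to $\nu_1$, under which $\sum_{j\ne a}x_j$ is constant. We get a threshold event $\Lambda$ on a coordinate $j\ne a$, proper for $\nu_1$, such that $\E_{\nu_1}[g\mid\Lambda]\ge\E_{\nu_1}[g\mid\Lambda^c]$. Then
\begin{align*}
\E_{\nu_1}[g]&\le\nu_0(\Lambda)\,\E_{\nu_1}[g\mid\Lambda]+\nu_0(\Lambda^c)\,\E_{\nu_1}[g\mid\Lambda^c]\\
&\le\nu_0(\Lambda)\,\E_{\nu_0}[g\mid\Lambda]+\nu_0(\Lambda^c)\,\E_{\nu_0}[g\mid\Lambda^c]=\E_{\nu_0}[g]\enspace,
\end{align*}
where terms with a zero coefficient are omitted. The first inequality follows from \eqref{eq:pair}. The second is the induction hypothesis for $\nu(\,\cdot\mid\Lambda)$ and $\nu(\,\cdot\mid\Lambda^c)$, whose supports are smaller. This proves \eqref{eq:regression}.

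\emph{Two functions.} Let $f$ and $g$ be non-decreasing, with $f$ depending only on the coordinates in $I$ and $g$ only on the others. We show that $\Cov_\nu(f,g)\le0$, again by induction on the size of the support. We may assume that $(x_i)_{i\in I}$ is not almost surely constant.

By \eqref{eq:regression}, $\Cov_\nu(f,x_j)\le0$ for all $j\notin I$. By (a), it follows that $\Cov_\nu(f,\sum_{i\in I}x_i)\ge0$. So $(\ast)$ provides a proper threshold event $\Lambda$ on a coordinate of $I$ with $\Cov_\nu(f,\Ind{\Lambda})\ge0$. Since $g$ does not depend on this coordinate, \eqref{eq:regression} gives $\Cov_\nu(g,\Ind{\Lambda})\le0$. Finally,
\begin{multline*}
\Cov_\nu(f,g)=\nu(\Lambda)\Cov_\nu(f,g\mid\Lambda)+\nu(\Lambda^c)\Cov_\nu(f,g\mid\Lambda^c)\\
+\frac{\Cov_\nu(f,\Ind{\Lambda})\Cov_\nu(g,\Ind{\Lambda})}{\nu(\Lambda)\nu(\Lambda^c)}\enspace.
\end{multline*}
The first two terms are non-positive by induction, and the last one by the choice of $\Lambda$.
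\end{proof}

\subsection{Conclusion of the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:KN}}

The first assertion of (i) is Lemma~\ref{lem:interval}. For the second, replace $w_i$ by the indicator of $\{k+1\}$, which is log-concave. With these new weights,
\[
\mu_0=\P^w(\,\cdot\mid S_i=k+1),\qquad\mu_{\delta_i}=\P^w(\,\cdot\mid S_i=k)\enspace.
\]
Lemma~\ref{lem:coupling} gives a coupling with $\delta_i+S'=S+\delta_J$. Comparing the $i$-th coordinates shows that $J\ne i$.

For (ii), let $\Ccal$ be the family of the laws of $S$ under the measures $\P^w$, for all log-concave $w_1,\dots,w_N$. Condition (a) holds because $\sum_iS_i=|E|$. Condition (b) holds because the product of a log-concave function and the indicator of a half-line is log-concave. By (i), $\P^w(S_j\ge l\mid S_i=k)$ is non-increasing in $k$ for $j\ne i$, and this implies (c). Lemma~\ref{lem:FM} completes the proof of the theorem.

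We turn to the corollary. Fixing the value of $\varphi_i(S_i)$ confines $S_i$ to an interval. Given the values of any set of these variables, $S$ is therefore NA, and so is $(\varphi_i(S_i))_{i\in[N]}$. For the last statement, replace each player $j\notin K$ by copies $(j,e)$, $e\in E$. The copy $(j,e)$ takes part only in the match $e$, which it wins with probability $p_{e,j}$. Its score is $\Ind{W_e=j}$, and we apply (ii) to this new tournament. \qed

\section{Proof of Theorem~\ref{thm:SR}}\label{sec:SR}

We add the coordinate $x_0=N-|x|$ to make the sum constant, and we apply Lemma~\ref{lem:FM}. The main work is to check (c) for two of the original coordinates. A partial fraction expansion reduces this to an inequality for products of linear factors, that is, for independent matches.

\subsection{Correlation of two coordinates}

Let $v$ be log-concave, and let $\br{\cdot}$ be the linear form on $\mathbb{C}[y]$ defined by $\br{y^k}=v(k)$.

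\begin{lemma}\label{lem:rayleigh}
Let $A,B,C,D\in\R[y]$ have non-negative coefficients, and suppose that $A(y)+zB(y)+z'C(y)+zz'D(y)$ is stable. Then
\[
\br{A}\br{D}\le\br{B}\br{C}\enspace.
\]
\end{lemma}

\begin{proof}
We may assume that $A$ and $D$ are not zero. By Theorem~\ref{thm:stable}(1) and (2), $BC-AD\ge0$ on $\R$. In particular $B$ and $C$ are not zero, and there is $\Gamma\in\mathbb{C}[y]$ such that
\begin{equation}\label{eq:square}
\frac DA=\frac BA\cdot\frac CA-\Big|\frac\Gamma A\Big|^2\quad\text{on }\R\enspace,
\end{equation}
away from the roots of $A$. The polynomial $A$ is stable and has non-negative coefficients, so its roots are real and non-positive. Let $-\lambda_1,\dots,-\lambda_n$ be its distinct roots. Put $r_0=1$, and $r_i=1/(y+\lambda_i)$ for $1\le i\le n$.

If $U(y)+zV(y)$ is stable and $U$ is not zero, then $\Im(V/U)\le0$ on the upper half-plane, since otherwise $z=-U/V$ would give a zero. By Theorem~\ref{thm:stable}(1), this applies to $B/A$, $C/A$ and $D/B$. These functions are non-negative on $(0,\infty)$. By Lemma~\ref{lem:pick}, they are bounded at infinity and have only simple poles, with positive residues. In particular $D/A=(D/B)(B/A)$ is bounded at infinity and has poles of order at most two. By \eqref{eq:square}, $\Gamma/A$ is bounded at infinity and has only simple poles. We can thus write
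\[
\frac BA=\sum_{i=0}^nb_ir_i,\qquad\frac CA=\sum_{i=0}^nc_ir_i,\qquad\frac\Gamma A=\sum_{i=0}^n\gamma_ir_i\enspace,
\]
with $b_i,c_i\ge0$ and $\gamma_i\in\mathbb{C}$. Then \eqref{eq:square} becomes
\begin{equation}\label{eq:expansion}
\frac DA=\sum_{i,j=0}^nm_{ij}r_ir_j,\qquad m_{ij}=\frac{b_ic_j+b_jc_i}2-\Re(\gamma_i\overline{\gamma_j})\enspace.
\end{equation}

Let us check that $m_{ij}\ge0$. The number $m_{00}$ is the limit of $D/A$ at $+\infty$, so it is non-negative. For $i\ge1$, $m_{ii}$ is the limit of $(y+\lambda_i)^2D/A$ at $-\lambda_i$. It is the product of the residues of $D/B$ and $B/A$ at this point, so it is non-negative. It also vanishes when $-\lambda_i$ is a simple root of $A$. We have shown that $|\gamma_i|^2\le b_ic_i$ for all $i$, and hence
\[
m_{ij}\ge\sqrt{b_ic_ib_jc_j}-|\gamma_i||\gamma_j|\ge0\enspace.
\]
We have also shown that $Ar_ir_j$ is a polynomial whenever $m_{ij}\ne0$. For such a pair $(i,j)$, we claim that
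\begin{equation}\label{eq:linear}
\br{Ar_i}\br{Ar_j}\ge\br{A}\br{Ar_ir_j}\enspace.
\end{equation}
This is an equality if $i=0$ or $j=0$. Otherwise, let $P=Ar_ir_j$ and $u(k)=\br{y^kP}$. The difference of the two sides is
\begin{multline*}
\big(u(1)+\lambda_ju(0)\big)\big(u(1)+\lambda_iu(0)\big)-\big(u(2)+(\lambda_i+\lambda_j)u(1)+\lambda_i\lambda_ju(0)\big)u(0)\\
=u(1)^2-u(0)u(2)\enspace.
\end{multline*}
The polynomial $P$ is a positive constant times a product of factors $y+\lambda$ with $\lambda\ge0$. Applying Lemma~\ref{lem:LC} once for each factor, we get $u(1)^2\ge u(0)u(2)$, which proves \eqref{eq:linear}.

Finally, by \eqref{eq:linear} and \eqref{eq:expansion}, summing over the pairs with $m_{ij}\ne0$,
\begin{align*}
\br{B}\br{C}\ge\br{B}\br{C}-|\br{\Gamma}|^2&=\sum_{i,j}m_{ij}\br{Ar_i}\br{Ar_j}\\
&\ge\br{A}\sum_{i,j}m_{ij}\br{Ar_ir_j}=\br{A}\br{D}\enspace.\qedhere
\end{align*}
\end{proof}

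\subsection{Conclusion of the proof of Theorem~\ref{thm:SR}}

Let $\Ccal$ be the family of the laws of $(x_0,x_1,\dots,x_N)$ under the measures $\mu^w$, for all strongly Rayleigh $\mu$ and all log-concave $w$. Condition (a) holds by definition of $x_0$. A threshold conditioning on $x_0$ multiplies $w$ by the indicator of a half-line. A conditioning on $x_i$, $i\ge1$, replaces $\mu$ by another strongly Rayleigh measure, by Theorem~\ref{thm:stable}(1). So (b) holds.

We check (c). For $a\ge1$, the probability
\[
\mu^w\big(x_a=1\bigm||x|=k\big)=\mu\big(x_a=1\bigm||x|=k\big)
\]
is non-decreasing in $k$ by Theorem~\ref{thm:stable}(4). This gives (c) for the coordinates $0$ and $a$. Now let $a,b\ge1$ be distinct. By Theorem~\ref{thm:stable}(3) and (1), the polynomial
\[
\sum_x\mu(x)\,y^{N-|x|}z^{x_a}(z')^{x_b}=A(y)+zB(y)+z'C(y)+zz'D(y)
\]
is stable. Take $v(k)=w(N-k)$. The covariance of $x_a$ and $x_b$ under $\mu^w$ is a positive multiple of $\br{A}\br{D}-\br{B}\br{C}$, which is non-positive by Lemma~\ref{lem:rayleigh}.

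Lemma~\ref{lem:FM} shows that every measure of $\Ccal$ is NA. Since $\Ccal$ is closed under conditioning on coordinates, $\mu^w$ is CNA. \qed

\section{Proof of Theorem~\ref{thm:Farr}}\label{sec:Farr}

Let $Z_k=\P(H_{\{1,\dots,k\}})$. By symmetry of the colours, we have to make $Z_3Z_5/Z_4^2$ arbitrarily large. As in Seymour's counterexample to the log-concavity of chromatic polynomials \cite{Sey}, we replace each vertex of a fixed graph by a large independent set. Each $Z_k$ is then governed by a finite minimisation problem. In our graph, each constrained colour essentially chooses one of eight positions. There is a cheap arrangement of three colours and a cheap arrangement of five colours, but no cheap arrangement of four.

\subsection{Construction of the graph}

Let $\Omega$ be the disjoint union of a set $A$ of size $3$ and a set $B$ of size $5$. A \emph{type} is a non-empty proper subset $T$ of $\Omega$, and its \emph{profile} is $(|T\cap A|,|T\cap B|)$. We use two families of types:
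\begin{itemize}
\item $\Tcal_0$ consists of the $70$ types with profile $(0,1)$, $(1,2)$, $(2,3)$ or $(3,4)$;
\item $\Tcal_1$ consists of the $20$ types with profile $(3,3)$ or $(0,2)$.
\end{itemize}
Both are closed under complementation. Let $\rho=3\cdot\Ind{\Tcal_0}+\Ind{\Tcal_1}$, so that $\sum_T\rho(T)=230$. For $N\ge6$, put
\[
m(T)=|T|-4,\qquad c(T)=\big(2N+m(T)\big)\rho(T)+12\cdot\Ind{|T|=1}\enspace.
\]
The graph $G_r$ has $r\,c(T)$ vertices of each type $T$. Two vertices are adjacent when their types are disjoint.

A set of vertices is independent exactly when its types form an intersecting family. Let $\Fcal$ be a maximal intersecting family of types. It contains exactly one of $T$ and $T^c$, for each type $T$. Indeed it cannot contain both, and if it contained neither, it would contain a subset of $T^c$ and a subset of $T$. Hence the function
\[
\sigma_{\Fcal}(T)=2\cdot\Ind{T\in\Fcal}-1
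\]
is \emph{odd}, in the sense that it changes sign when $T$ is replaced by $T^c$. The function $m$ is odd too. The \emph{star} at $s\in\Omega$ is the maximal intersecting family $\{T:s\in T\}$, and we write $\sigma_s$ for its function. A star contains exactly one singleton, and the other maximal intersecting families contain none.

Let $k\le5$ and let $\Fcal_1,\dots,\Fcal_k$ be maximal intersecting families. Define
\[
y=\sum_{j=1}^k\sigma_{\Fcal_j},\qquad q(T)=\#\{j:T\notin\Fcal_j\}=\frac{k-y(T)}2\enspace.
\]
Consider the event that, for every $j\le k$, all the vertices of colour $j$ have their type in $\Fcal_j$. It forbids $q(T)$ colours at each vertex of type $T$, so its probability is $e^{-r\Phi}$, where
\[
\Phi=\Phi(\Fcal_1,\dots,\Fcal_k)=-\sum_Tc(T)\log\Big(1-\frac{q(T)}N\Big)\enspace.
\]
The event $H_{\{1,\dots,k\}}$ is the union of these events. Let $\Phi_k$ be the minimum of $\Phi$ over all $k$-tuples, and let $\kappa$ be the number of maximal intersecting families. Then
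\begin{equation}\label{eq:sandwich}
e^{-r\Phi_k}\le Z_k\le\kappa^ke^{-r\Phi_k}\enspace.
\end{equation}

\subsection{Evaluation of $\Phi_3$, $\Phi_4$ and $\Phi_5$}

Let $\ell$ be the number of indices $j$ such that $\Fcal_j$ is not a star, and let
\[
\Psi=\sum_T\rho(T)\big(y(T)-m(T)\big)^2+48\,\ell\enspace.
\]

\begin{lemma}\label{lem:expansion}
There are numbers $a_N$ and $b_N$, depending only on $N$, such that
\[
\Phi=a_N+b_Nk+\frac{230k^2+\Psi}{4N}+O(N^{-2})\enspace,
\]
uniformly in $k\le5$ and in $\Fcal_1,\dots,\Fcal_k$.
\end{lemma}

\begin{proof}
Expanding the logarithm to second order gives
\[
\Phi=2\sum_T\rho q+\frac1N\Big(\sum_T\rho\,(q^2+mq)+12\sum_{s\in\Omega}q(\{s\})\Big)+O(N^{-2})\enspace.
\]
Since $y$ and $m$ are odd and $\rho(T)=\rho(T^c)$, we have $\sum_T\rho y=\sum_T\rho m=0$. Therefore $2\sum_T\rho q=230k$ and
\[
\sum_T\rho\,(q^2+mq)=\frac14\Big(230k^2+\sum_T\rho\,(y-m)^2-\sum_T\rho\,m^2\Big)\enspace.
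\]
Counting the singletons missed by each family gives $\sum_sq(\{s\})=7k+\ell$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:Psi}
For $k=3$ and for $k=5$, some choice of the families gives $\Psi=20$. For $k=4$, every choice gives $\Psi\ge258$.
\end{lemma}

\begin{proof}
Let $\alpha=\sum_{s\in A}\sigma_s$, $\beta=\sum_{s\in B}\sigma_s$ and $d(T)=|T\cap A|-|T\cap B|+1$. Then
\[
\alpha=m+d,\qquad\beta=m-d\enspace.
\]
The function $d$ vanishes on $\Tcal_0$. It equals $1$ on the profile $(3,3)$ and $-1$ on the profile $(0,2)$. The three stars at the points of $A$ give $y=\alpha$, and the five stars at the points of $B$ give $y=\beta$. In both cases $\Psi=20$.

Let $k=4$. For $T\in\Tcal_0$, the integer $y(T)$ is even and the integer $m(T)$ is odd. So $\Tcal_0$ contributes at least $3\cdot70=210$ to $\Psi$, and we have to find $48$ more. This is immediate if $\ell\ge1$. If $|y(T)-m(T)|\ge3$ for some $T\in\Tcal_0$, then $T$ and $T^c$ contribute an additional $2\cdot3\cdot(9-1)=48$ at least.

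We may thus assume that the four families are stars and that $|y-\alpha|=1$ on $\Tcal_0$. Let $n_s$ be the number of these stars centred at $s$, and let $v_s=n_s-\Ind{s\in A}$. Then $\sum_sv_s=1$ and $y(T)-\alpha(T)=2\sum_{s\in T}v_s-1$. Hence
\begin{equation}\label{eq:zeroone}
\sum_{s\in T}v_s\in\{0,1\}\quad\text{for all }T\in\Tcal_0\enspace.
\end{equation}
The profile $(0,1)$ shows that $v_s\in\{0,1\}$ for $s\in B$. Let $h\le4$ be the number of $s\in B$ with $v_s=1$. We now apply \eqref{eq:zeroone} to the profile $(1,2)$.
\begin{itemize}
\item If $h=0$, then $v_s\in\{0,1\}$ for $s\in A$. As $\sum_sv_s=1$, we get $y=\alpha+\sigma_s$ for some $s\in A$.
\item If $h=1$, the sums of $v$ over pairs of $B$ take the values $0$ and $1$. So $v=0$ on $A$, and $y=\alpha+\sigma_s$ for some $s\in B$.
\item If $h\in\{2,3\}$, these sums take the values $0$, $1$ and $2$, which contradicts \eqref{eq:zeroone}.
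\item If $h=4$, they take the values $1$ and $2$. So $v=-1$ on $A$, and $y=\beta-\sigma_s$ for some $s\in B$.
\end{itemize}
In every possible case, $|y-m|=|d+\sigma_s|$ for some $s\in\Omega$. At least $6$ types of profile $(3,3)$ contain $s$. On these types and on their complements, $|y-m|=2$. So $\Tcal_1$ contributes at least $12\cdot4=48$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:Farr}}

By Lemmas~\ref{lem:expansion} and~\ref{lem:Psi},
\begin{align*}
2\Phi_4-\Phi_3-\Phi_5&\ge\frac{230\,(32-9-25)+2\cdot258-20-20}{4N}+O(N^{-2})\\
&=\frac4N+O(N^{-2})\enspace.
\end{align*}
Fix $N$ large enough for this to be positive. The numbers $\Phi_k$ and $\kappa$ do not depend on $r$, so \eqref{eq:sandwich} gives
\[
\frac{Z_3Z_5}{Z_4^2}\ge\kappa^{-8}\,e^{r(2\Phi_4-\Phi_3-\Phi_5)}\xrightarrow[r\to\infty]{}\infty\enspace.
\]
The theorem holds with $G=G_r$ for $r$ large enough. \qed

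\appendix
\section*{\large Appendix}

We first record two elementary properties of log-concave functions.

\begin{lemma}\label{lem:LC}
Let $w$ be log-concave. Then $w(k+1)w(l)\ge w(k)w(l+1)$ for all $k\le l$. For every $\lambda\ge0$, the function $u(k)=w(k+1)+\lambda w(k)$ is log-concave.
\end{lemma}

\begin{proof}
If $w(k)w(l+1)>0$, then $w$ is positive between $k$ and $l+1$, and its successive ratios are non-increasing there. This gives the first claim. The support of $u$ is an interval, and $u(k)^2-u(k-1)u(k+1)$ equals
\begin{multline*}
\big[w(k+1)^2-w(k)w(k+2)\big]+\lambda\big[w(k)w(k+1)-w(k-1)w(k+2)\big]\\
+\lambda^2\big[w(k)^2-w(k-1)w(k+1)\big]\enspace.
\end{multline*}
Each bracket is non-negative by the first claim.
\end{proof}

The remaining results are used only in Section~\ref{sec:SR}. The first is the rational case of the classical Nevanlinna representation.

\begin{lemma}\label{lem:pick}
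A real rational function $R$ with $\Im R\le0$ on the upper half-plane has the form
\[
R(y)=b_0-b'y+\sum_i\frac{b_i}{y-y_i}\enspace,
\]
where $b_0$ and the $y_i$ are real, $b'\ge0$ and $b_i>0$. If moreover $R\ge0$ on $(0,\infty)$, then $b'=0$ and $b_0\ge0$.
\end{lemma}

Item (2) of the next theorem is a case of Br\"and\'en's criterion \cite{Bra}. The other items can be found in \cite[Sections 3 and 4]{BBL}.

\begin{theorem}\label{thm:stable}
\begin{enumerate}
\item[(1)] Differentiating a stable polynomial in one variable, or giving a real value to one variable, yields a stable polynomial or zero. In particular, conditioning a strongly Rayleigh measure on a coordinate yields a strongly Rayleigh measure.
\item[(2)] If $a,b,c,d$ are real and $a+bz+cz'+dzz'$ is stable, then $bc\ge ad$.
\item[(3)] If $\mu$ is strongly Rayleigh on $\{0,1\}^N$, then $\sum_x\mu(x)\,y^{N-|x|}\prod_iz_i^{x_i}$ is stable.
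\item[(4)] If $\mu$ is strongly Rayleigh, the possible values of $|x|$ form an interval, and on this interval the measures $\mu(\,\cdot\mid|x|=k)$ are stochastically increasing in $k$.
\end{enumerate}
\end{theorem}

\end{document}
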